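\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\title{Universality in Random Moment Problems on General Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random moment sequences, universality, equilibrium measure, Fekete points, CLT, large deviations principles.}
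\subjclass[2020]{60F05, 60F10, 44A60, 32U20}

\begin{abstract}
Let $\M_n(E)$ be the set of moment vectors up to order $n$ of probability measures on $E$. For an interval $E$, Dette, Tomecki and Venker determined the limits of random points in $\M_n(E)$ under a broad class of distributions. We extend their theorem for compact intervals to all non-pluripolar compact sets $E\subset\R^d$. A uniformly distributed moment sequence converges almost surely to that of the equilibrium measure $\mu_E$. Under more general distributions every limit $\mu$ satisfies $S\mu=\mu_E$ for a polynomial $S$. A weighted version covers unbounded sets. We also prove large and moderate deviations principles in all dimensions and a central limit theorem for every infinite compact subset of the line. Counterexamples show that the central limit theorem does not hold in this generality in any dimension $d\ge2$.
\end{abstract}
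\maketitle

\section{Introduction}
Let $E\subset\R^d$ be an infinite compact set and let $\mathcal P(E)$ be the set of Borel probability measures on $E$. We write $\mu(f):=\int f\,d\mu$ and call
\[
\M_n(E):=\big\{(\mu(x^\alpha))_{1\le|\alpha|\le n}:\mu\in\mathcal P(E)\big\}
\]
the $n$-th moment space of $E$. For intervals, the geometry of this convex set goes back to \cite{KS}. Its typical points were first described by \cite{CKS}. They drew $(m_1^{(n)},\dots,m_n^{(n)})$ uniformly from $\M_n([0,1])$ and proved for fixed $k$ that
\begin{equation}\label{CKS}
\sqrt n\,\big(m_j^{(n)}-m_j^*\big)_{j=1}^k\xrightarrow{d}\mathcal N\big(0,(m^*_{i+j}-m^*_im^*_j)_{i,j=1}^k\big),\qquad n\to\infty,
\end{equation}
where the $m_j^*$ are the moments of the arcsine distribution. \cite{GL} added moderate and large deviations principles, the latter with a reversed Kullback--Leibler divergence as rate function. \cite{DN} found analogues of \eqref{CKS} on $\R_+$ and $\R$, and \cite{GNRW} treated matrix measures.

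The question of universality was raised by \cite{DTV1}. For a large class of distributions they obtained the free binomial, Marchenko--Pastur and semicircle laws as limits on $[a,b]$, $\R_+$ and $\R$, respectively. \cite{DTV2} went on to allow moment constraints and several limit points, which leads to measures of the Bernstein--Szeg\H o class. \cite{L} considered the circle and the simplex. His reference measure on the simplex is the uniform one, which is the limit for the larger polytope of finite completely monotone sequences. By \eqref{CKS}, it differs from the limit for $\M_n(E)$ already if $d=1$.

The results for intervals and the circle rest on canonical moments or recurrence coefficients, which are independent under the distributions in question (see \cite{DS}). To our knowledge, no such coordinates are available for a union of two intervals, a Cantor set or a disc, and not even the law of large numbers was known for these sets.

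In this article we show that universality extends to the underlying set. The arcsine law appears in \eqref{CKS} because it is the equilibrium measure of the interval, and in general the equilibrium measure of $E$ takes its place. Two geometric facts replace the canonical moments. First, a uniform point of $\M_n(E)$ is the moment vector of a discrete measure with Dirichlet weights at random nodes. Second, a volume estimate forces these nodes to be distributed like the Fekete points of $E$.

The paper is organized as follows. Section~\ref{sec2} introduces our class of distributions and contains the laws of large numbers. The main result, Theorem~\ref{LLN}, includes the law of large numbers of \cite{DTV1} for compact intervals. Section~\ref{sec3} gives central limit theorems and moderate and large deviations principles, followed by examples which delimit their range. Section~\ref{sec4} contains the proofs.

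\section{Laws of Large Numbers}\label{sec2}
Let $\Pi_n$ be the space of restrictions to $E$ of real polynomials of degree at most $n$, and let $N=N_n:=\dim\Pi_n$. By Hilbert's theorem, $N_n$ is a polynomial in $n$ for large $n$. Its degree $d_E\in\{1,\dots,d\}$ is the dimension of the smallest algebraic set containing $E$. For fixed $k$ we have
\begin{equation}\label{Hilbert}
N\ge n+1,\qquad \log N=O(\log n),\qquad N_n-N_{n-k}=O(N/n).
\end{equation}
We identify moment vectors with linear functionals on $\Pi_n$. Then $\M_n(E)$ is the convex hull of the evaluations $e_x:f\mapsto f(x)$, $x\in E$. It is a convex body in the hyperplane $\{m\in\Pi_n^*:m(1)=1\}$, to which its volume, interior and boundary refer. The restriction of a functional or measure $m$ to $\Pi_k$ is denoted by $m|_k$. We write $\|\cdot\|_E$ for the supremum norm on $E$ and put
\[
\eps_n:=\frac{\log n}{n}.
\]

Let $V$ be a space of continuous functions on a compact set, with basis $f_1,\dots,f_N$. Points $\xi_1,\dots,\xi_N$ maximizing $|\det(f_i(\xi_j))|$ are called \emph{Fekete points} of $V$. By Cramer's rule, their Lagrange basis $\ell_i\in V$, $\ell_i(\xi_j)=\delta_{ij}$, satisfies $|\ell_i|\le1$. For each $n$ we fix Fekete points of $\Pi_n$ and set
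\[
\nu_n:=\frac1N\sum_{i=1}^N\delta_{\xi_i}.
\]
The set $E$ is \emph{non-pluripolar} if no plurisubharmonic function $\not\equiv-\infty$ on $\C^d$ equals $-\infty$ on $E$, see \cite{Klimek}. This holds whenever $E$ has positive Lebesgue measure in $\R^d$. For $d=1$ it means that the logarithmic capacity $\capa E$ is positive. Such a set has $d_E=d$ and carries an \emph{equilibrium measure} $\mu_E$, the normalized Monge--Amp\`ere measure of its extremal function. For $d=1$ this is the minimizer of the logarithmic energy. The measure $\mu_E$ gives no mass to the zero set of a non-zero polynomial, and by \citet[Theorem A]{BBW}
\begin{equation}\label{Fekete}
\nu_n\to\mu_E\quad\text{weakly.}
\end{equation}

Let $\K(\nu|\mu):=\nu(\log\frac{d\nu}{d\mu})$ if $\nu\ll\mu$, and $\K(\nu|\mu):=\infty$ otherwise. For $m\in\Pi_k^*$ define
\begin{equation}\label{Ik}
I_k(m):=\sup\big\{\mu_E(\log p)-m(p)+1:\ p\in\Pi_k,\ p\ge0\text{ on }E\big\}.
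\end{equation}
The next lemma is an instance of the duality for maximum entropy problems, cf.\ \cite{BL}.

\begin{lemma}\label{dual}
Let $E$ be non-pluripolar and $m\in\Int\M_k(E)$. The supremum in \eqref{Ik} is attained at a unique polynomial $S_m$. Every $\mu\in\mathcal P(E)$ with $\mu|_k=m$ satisfies
\begin{equation}\label{split}
\K(\mu_E|\mu)=I_k(m)+\K(\mu_E|S_m\mu),
\end{equation}
and at least one such $\mu$ satisfies $S_m\mu=\mu_E$. If instead $\mu|_k\in\partial\M_k(E)$, then $\K(\mu_E|\mu)=\infty$.
\end{lemma}

Now fix $k\ge1$ and a continuous function $H:\Int\M_k(E)\to\R$ which is bounded from below. For $n\ge k$ let $\PP_{n,E,H}$ be the probability measure on $\M_n(E)$ with density proportional to
\[
\exp\big[-(N-1)H(m|_k)\big].
\]
The factor $N-1$ is the dimension of $\M_n(E)$ and equals $n$ if $d=1$. For $H=0$ we get the uniform distribution. Random variables for different $n$ are defined on one probability space, with arbitrary dependence.

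\begin{theorem}\label{LLN}
Let $E\subset\R^d$ be compact and non-pluripolar. Let $m^{(n)}$ be drawn from $\PP_{n,E,H}$, and let $\mu_n\in\mathcal P(E)$ be any random measure with $\mu_n|_n=m^{(n)}$.
\begin{enumerate}
\item The function $W:=H+I_k$ attains its minimum on $\Int\M_k(E)$. Almost surely, for every weak limit point $\mu$ of $(\mu_n)$ the vector $m=\mu|_k$ minimizes $W$, and
\[
S_m\,\mu=\mu_E .
\]
\item If $W$ has a unique minimizer $m^*$, then $m^{(n)}|_k\to m^*$ almost surely and in $L^1$. If in addition $d=1$ or $S_{m^*}>0$ on $E$, then $\mu_n$ converges weakly to a non-random limit, almost surely.
\item Under the uniform distribution, $\mu_n\to\mu_E$ weakly, almost surely.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}\strut
\begin{enumerate}
\item For $E=[a,b]$, \cite{DTV1} use the density proportional to $\exp[-n\sum_{j\le n}V_j(p_j)]$. Here the $p_j$ are the canonical moments, and $V_j$ is continuous on $[0,1]$ and depends only on the parity of $j$. As the $p_j$ are independent, the first $k$ moments have the same law as under $\PP_{n,E,H}$ with $H=\sum_{j\le k}V_j(p_j)$. Moreover $I_k=-\sum_{j\le k}\log(4p_j(1-p_j))$, see \cite{GL}. Hence $m^*$ has the minimizers of $V_j(p)-\log(p(1-p))$ as canonical moments, and part (2) gives the law of large numbers in their Theorem 2.1.
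\item Every limit is the sum of $\mu_E/S_m$ and a measure on the zero set of $S_m$, whatever $H$ is. This extends the Bernstein--Szeg\H o universality which \cite{DTV2} found for intervals.
\item The limit in part (3) is often explicit. On $[-b,-a]\cup[a,b]$ it has density proportional to $|x|\,((b^2-x^2)(x^2-a^2))^{-1/2}$. On the unit ball of $\R^d$ the density is proportional to $(1-|x|^2)^{-1/2}$. On a cube we obtain a product of arcsine laws, and on the simplex the Dirichlet$(\frac12,\dots,\frac12)$ law; see \cite{BT} and \cite{Baran}.
\end{enumerate}
\end{remark}

For the uniform distribution we can drop the assumption on $E$ altogether.

\begin{theorem}\label{all}
Let $E\subset\R^d$ be any infinite compact set and let $m^{(n)}$ be uniform on $\M_n(E)$. For every polynomial $f$, almost surely
\[
m^{(n)}(f)-\nu_n(f)=O\Big(\frac{\log n}{n}+\sqrt{\frac{\log n}{N}}\Big).
\]
In particular, all moments have non-random limits if and only if $(\nu_n)$ converges weakly.
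\end{theorem}

We now turn to unbounded sets, whose moment spaces carry no uniform distribution. An external field restores it. Let $E\subset\R^d$ be closed and non-pluripolar. Let $Q:E\to\R$ be continuous, with $Q(x)-\log|x|\to\infty$ as $|x|\to\infty$ in $E$. Then
\[
\M_n(E,Q):=\big\{(\mu(x^\alpha e^{-nQ}))_{0\le|\alpha|\le n}:\ \mu\ge0\text{ a measure on }E,\ \mu(E)\le1\big\}
\]
is a convex body in $\R^N$. Let $\mu_{E,Q}$ be the weighted equilibrium measure, see \cite{ST} and Appendix B there. For $d=1$ it minimizes $2\mu(Q)-\iint\log|s-t|\,d\mu(s)d\mu(t)$.

\begin{theorem}\label{weighted}
Let $m^{(n)}$ be uniform on $\M_n(E,Q)$. Almost surely, every sequence of measures $\mu_n$ with $\mu_n(E)\le1$ and weighted moments $m^{(n)}$ converges weakly to $\mu_{E,Q}$.
\end{theorem}

A quadratic $Q$ on $\R$ yields a semicircle law, and a linear $Q$ on $\R_+$ yields a Marchenko--Pastur law. So these laws are also limits of uniformly distributed moment sequences. This model differs from those of \cite{DTV1} on $\R_+$ and $\R$, and Theorem~\ref{weighted} does not contain their results for these two sets.

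\section{Asymptotic Normality, Moderate and Large Deviations}\label{sec3}
For the fluctuations under $\PP_{n,E,H}$ we use the following non-degeneracy condition.
\begin{itemize}
\item[(R)] The set $E$ is compact and non-pluripolar, $W$ has a unique minimizer $m^*$, $S_{m^*}>0$ on $E$, $H$ is $C^2$ near $m^*$, and the Hessian of $W$ at $m^*$ is positive definite.
\end{itemize}
The Hessian is taken in the coordinates $m(x^\alpha)$, $1\le|\alpha|\le k$, and we denote its inverse by $\Sigma_k$. Define $I_{k,n}$ by \eqref{Ik} with $\nu_n$ in place of $\mu_E$. We will see that $I_{k,n}\to I_k$ in $C^2$ near $m^*$. For large $n$, the function $H+I_{k,n}$ therefore has a unique minimizer $m_n^*$ in a small fixed neighbourhood of $m^*$ in $\M_k(E)$, and $m_n^*\to m^*$.

For $H=0$, condition (R) holds on every non-pluripolar compact set, with
\[
S_{m^*}=1,\quad m^*=\mu_E|_k,\quad m_n^*=\nu_n|_k,\quad
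\Sigma_k=\big(\mu_E(x^{\alpha+\beta})-\mu_E(x^\alpha)\mu_E(x^\beta)\big)_{\alpha,\beta}.
\]
On a finite union of non-degenerate intervals, $S_{m^*}>0$ holds for every $H$, because $\mu_E(1/S_{m^*})\le1$ and the density of $\mu_E$ is bounded away from zero.

For $E\subset\R$ of positive capacity, define the Widom factors
\[
\mathcal W_n:=(\capa E)^{-n}\min\{\|T\|_E:T\text{ monic of degree }n\}.
\]

\begin{theorem}\label{CLT}\strut
\begin{enumerate}
\item Let $E$ be any infinite compact subset of $\R$, or more generally let $d_E=1$. Let $m^{(n)}$ be uniform on $\M_n(E)$. Along every subsequence on which $\nu_n$ has a weak limit $\nu$, we have for all polynomials $f$
\[
\sqrt N\big(m^{(n)}(f)-\nu_n(f)\big)\xrightarrow{d}\mathcal N\big(0,\nu(f^2)-\nu(f)^2\big).
\]
\item Let $d=1$, assume \textup{(R)} and let $m^{(n)}$ be drawn from $\PP_{n,E,H}$. Then
\[
\sqrt n\,\big(m^{(n)}|_k-m_n^*\big)\xrightarrow{d}\mathcal N(0,\Sigma_k).
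\]
If $\log\mathcal W_n=o(\sqrt n)$, then $m_n^*$ can be replaced by $m^*$.
\end{enumerate}
\end{theorem}

By \citet[Theorem 3]{A}, $\mathcal W_n$ grows at most polynomially for uniformly perfect sets $E\subset\R$. Thus \eqref{CKS} holds verbatim, with the moments of $\mu_E$, for finite unions of intervals and for the middle-third Cantor set. On larger scales the fluctuations are Gaussian in every dimension.

\begin{theorem}\label{MDP}
Let $d\ge1$, assume \textup{(R)} and let $m^{(n)}$ be drawn from $\PP_{n,E,H}$. Let $a_n\to\infty$ with $a_n=o(\sqrt N)$ and $a_n=o(n/\log n)$. Then $a_n(m^{(n)}|_k-m_n^*)$ satisfies a large deviations principle with speed $N/a_n^2$ and good rate function $y\mapsto\frac12y^t\Sigma_k^{-1}y$.
\end{theorem}

For $d=1$ this is the whole moderate range. Deviations of order one are described by the next result.

\begin{theorem}\label{LDP}
In the situation of Theorem~\ref{LLN}, $(\mu_n)$ satisfies a large deviations principle in the weak topology with speed $N$ and good rate function
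\[
\mu\mapsto\K(\mu_E|\mu)+H(\mu|_k)-\min W,
\]
understood as $\infty$ if $\K(\mu_E|\mu)=\infty$. For the uniform distribution and an arbitrary infinite compact set $E$, the principle holds with rate function $\K(\nu|\cdot)$ along every subsequence on which $\nu_n\to\nu$.
\end{theorem}

It is natural to expect that the central limit theorem holds for all $d$ and that the condition $a_n=o(n/\log n)$ is superfluous. Both expectations are false.

\begin{theorem}\label{sharp}
Let $m^{(n)}$ be uniform on $\M_n(E)$.
\begin{enumerate}
\item There are a compact set $E\subset\R^2$ with $d_E=2$ and a sequence $n_j\to\infty$ such that, for any centering $(b_n)$, the variables $\sqrt N(m^{(n)}(x_1)-b_n)$ have no normal or constant limit along any subsequence of $(n_j)$.
\item For $d\ge3$ and $0<\eta<1/2$ there is a non-pluripolar compact set $E\subset\R^d$ such that for infinitely many $n$
\begin{equation}\label{spread}
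\sup_{b\in\R}\PP\big(|m^{(n)}(x_1)-b|\le n^{-1-\eta}\big)<\tfrac12 .
\end{equation}
\end{enumerate}
\end{theorem}

In part (2), $\sqrt N(m^{(n)}(x_1)-b_n)$ is not tight, and the conclusion of Theorem~\ref{MDP} fails for $a_n=n^{1+\eta}$. So Theorem~\ref{CLT}(1) holds for all infinite compact subsets of $\R^d$ exactly when $d=1$, and the power of $n$ in Theorem~\ref{MDP} is optimal. We do not know whether the logarithm there can be removed. We also leave open the central limit theorem for regular sets such as balls in dimension $d\ge2$, and for non-pluripolar sets in dimension two.

\section{Proofs}\label{sec4}
Throughout, $c$ and $C$ are positive constants independent of $n$, and $n$ is sufficiently large.

\begin{proof}[Proof of Lemma~\ref{dual}]
As $m$ is an interior point, $m(p)\ge c\|p\|_E$ for all non-negative $p\in\Pi_k$. The function of $p$ in \eqref{Ik} therefore tends to $-\infty$ as $\|p\|_E\to\infty$. It is upper semicontinuous by Fatou's lemma, and strictly concave where finite. Hence it has a unique maximizer $S$, and $\log S\in L^1(\mu_E)$.

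Varying $t$ in $tS$ gives $m(S)=1$. For $q\ge0$, letting $t\downarrow0$ in $S+tq$ gives $\mu_E(q/S)\le m(q)$ by monotone convergence. So $q\mapsto m(q)-\mu_E(q/S)$ is a positive functional on $\Pi_k$. By Riesz's extension theorem it is represented by a measure $\sigma\ge0$ on $E$, and $\sigma(S)=0$. The measure $\mu=\mu_E/S+\sigma$ satisfies $\mu|_k=m$ and $S\mu=\mu_E$. For any $\mu$ with $\mu|_k=m$, the measure $S\mu$ has mass one, and \eqref{split} follows because $S>0$ holds $\mu_E$-almost everywhere.

If $\mu|_k$ is a boundary point, a supporting hyperplane gives a non-zero $p\ge0$ with $\mu(p)=0$. Then $\mu$ is carried by a $\mu_E$-null set.
\end{proof}

All our theorems depend on the following volume estimate. Let $V$ be an $N$-dimensional space of continuous functions on a compact set $\Omega$. For a continuous $u:\Omega\to(0,\infty)$ put
\[
K_u:=\conv\big(\{0\}\cup\{u(x)e_x:x\in\Omega\}\big)\subset V^*.
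\]

\begin{lemma}\label{volume}
Let $\xi_1,\dots,\xi_N$ be Fekete points of $V$, let $\kappa:=\max u/\min u$, and let $r$ be the codimension of $\{q\in V:q/u\in V\}$ in $V$. Then
\[
\Big|\log\frac{\vol K_u}{\vol K_1}-\sum_{i=1}^N\log u(\xi_i)\Big|\le r\log(12\kappa N^3).
\]
\end{lemma}

The idea that multiplication by a fixed polynomial preserves $\Pi_n$ up to small codimension is familiar from orthogonal polynomials, see e.g.\ \cite{Simon}. We combine it with a crude form of the projection inequality of \cite{RS}.

\begin{proof}
Use the Lagrange basis to identify $V^*$ with $\R^N$, so that $e_x=(\ell_i(x))_i\in[-1,1]^N$. Let $K'$ arise from $K_u$ by dividing the $i$-th coordinate by $u(\xi_i)$. It is the convex hull of $0$ and the points $e_x':=(u(x)\ell_i(x)/u(\xi_i))_i$. We have to compare the volumes of $K'$ and $K_1$. Both bodies lie in the ball of radius $\kappa\sqrt N$ about $0$. Both contain $0$ and the unit vectors, and hence a ball $B$ of radius $1/(2N)$.

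Let $F\subset\R^N$ be the space of vectors $a=(q(\xi_i))_i$ with $q\in V$ and $q/u\in V$. It has codimension $r$. Interpolating $q$ and $q/u$ gives
\[
\langle a,e_x\rangle=q(x)=u(x)\,(q/u)(x)=\langle a,e_x'\rangle .
\]
Thus $K_1$ and $K'$ have the same orthogonal projection $P$ onto $F$. If $r=0$ we are done. Otherwise let $K$ be either body and let $\omega_r$ be the volume of the unit ball in $\R^r$. By Fubini's theorem, $\vol K\le\omega_r(\kappa\sqrt N)^r\vol P$. On the other hand $K\supset(1-t)K+tB$ with $t=1/(N+1)$. Over each point of a translate of $(1-t)P$, the fibre of $K$ thus contains an $r$-dimensional ball of radius $t/(2N)$. This gives $\vol K\ge e^{-1}\omega_r(4N^2)^{-r}\vol P$. The ratio of the two bounds is $e(4\kappa N^{5/2})^r\le(12\kappa N^3)^r$.
\end{proof}

Unless stated otherwise, we take $V=\Pi_n$. Suppose $u=p_1/p_2$ with $p_1,p_2\in\Pi_k$ positive on $E$. Then $q/u\in\Pi_n$ for all $q\in p_1\Pi_{n-k}$, so $r\le N_n-N_{n-k}$. By \eqref{Hilbert},
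\begin{equation}\label{ratio}
\frac{\vol K_u}{\vol K_1}=\exp\big[N\nu_n(\log u)+O(N\eps_n)\big],
\end{equation}
uniformly as long as $k$ and $\kappa$ stay bounded. We first derive the large deviations principle, from which Theorem~\ref{LLN} will follow.

\begin{proof}[Proof of Theorem~\ref{LDP}]
Let first $H=0$ and $\nu_n\to\nu$. If the polynomial $p$ is positive on $E$, then $K_{1/p}=\{tm:m\in\M_n(E),\,0\le t\le1/m(p)\}$. Integrating over $t$ and using \eqref{ratio}, we get
\begin{equation}\label{Laplace}
\EE\big[\mu_n(p)^{-N}\big]=\frac{\vol K_{1/p}}{\vol K_1}=\exp\big[-N\nu(\log p)+o(N)\big].
\end{equation}
By Markov's inequality, the neighbourhood $\{\mu':\mu'(p)<e^{\theta}\mu(p)\}$ of $\mu$ has probability at most $\exp[-N(\nu(\log p)-\log\mu(p)-\theta)+o(N)]$, for any $\theta>0$. The Donsker--Varadhan formula and the Weierstrass theorem give
\[
\sup_p\big[\nu(\log p)-\log\mu(p)\big]=\K(\nu|\mu).
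\]
Since $\mathcal P(E)$ is compact, the upper bound follows.

For the lower bound, let $\K(\nu|\mu)<\infty$ and let $O$ be an open neighbourhood of $\mu$. We may assume that $O$ is defined by finitely many moments. We prove in three steps that
\begin{equation}\label{lower}
\liminf_{n\to\infty}N^{-1}\log\PP(\mu_n\in O)\ge-\K(\nu|\mu).
\end{equation}

Suppose first that $\mu$ is the probability measure $\mu_p$ proportional to $\nu/p$, with $p$ as above. The lower semicontinuous function
\[
\mu'\mapsto\K(\nu|\mu')+\log\mu'(p)-\nu(\log p)=\K\big(\nu\,\big|\,p\mu'/\mu'(p)\big)
\]
vanishes only at $\mu_p$. By the upper bound in Varadhan's lemma \citep[Section 4.3]{DZ}, the event $\mu_n\notin O$ contributes an exponentially small fraction of \eqref{Laplace}. Hence
\[
\PP(\mu_n\in O)\ge\Big(\inf_{\mu'\in O}\mu'(p)\Big)^N\exp\big[-N\nu(\log p)+o(N)\big].
\]
Shrinking $O$ gives \eqref{lower}, because $\nu(\log p)-\log\mu_p(p)=\K(\nu|\mu_p)$.

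Next let $\mu=g\nu$, so that $\log g\in L^1(\nu)$. Truncate $g$ from above and below, approximate by continuous functions within the same bounds, and approximate their reciprocals by polynomials. This gives positive polynomials $p_j$ with $1/p_j\to g$ and $-\log p_j\to\log g$ in $L^1(\nu)$. Then $\mu_{p_j}\to\mu$ and $\K(\nu|\mu_{p_j})\to\K(\nu|\mu)$, and \eqref{lower} follows.

In general, write $\mu=t\mu'+(1-t)\sigma$ with $0<t\le1$ and probability measures $\mu'\ll\nu$ and $\sigma\perp\nu$. Then $\K(\nu|\mu)=\K(\nu|\mu')-\log t$. The map $m\mapsto tm+(1-t)\sigma|_n$ sends $\M_n(E)$ into itself and multiplies volumes by $t^{N-1}$. So \eqref{lower} for $\mu'$ implies \eqref{lower} for $\mu$.

Finally let $E$ be non-pluripolar, so that $\nu=\mu_E$ by \eqref{Fekete}, and let $H$ be general. The function $\mu\mapsto H(\mu|_k)$ is bounded from below. By Lemma~\ref{dual} it is continuous at every $\mu$ with $\K(\mu_E|\mu)<\infty$. The local upper and lower bounds above therefore persist after weighting by $e^{-(N-1)H}$, with $\K(\mu_E|\mu)+H(\mu|_k)$ in place of $\K(\mu_E|\mu)$. This sum is lower semicontinuous, so it attains its minimum. By Lemma~\ref{dual}, $W$ attains the same minimum. Compactness and normalization complete the proof.
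\end{proof}

\begin{proof}[Proof of Theorem~\ref{LLN}]
By Theorem~\ref{LDP} and the Borel--Cantelli lemma, almost surely every limit point of $(\mu_n)$ is a zero of the rate function. This gives (3), and by \eqref{split} it gives (1). The first claim in (2) follows because the moments are bounded. Every limit point then equals $\mu_E/S_{m^*}+\sigma$, where $\sigma$ lives on the zeros of $S_{m^*}$ and $\sigma|_k$ is determined by $m^*$. If $S_{m^*}>0$, then $\sigma=0$. If $d=1$, there are at most $k$ zeros, so $\sigma|_k$ determines $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weighted}]
Let $\Omega$ be the closure of $E$ in $\R^d\cup\{\infty\}$ and let $V=e^{-nQ}\Pi_n$, extended by $0$ at infinity. Then $K_1=\M_n(E,Q)$. Choose a non-pluripolar compact $E_0\subset E$. The Bernstein--Walsh inequality $|q(x)|\le(C(1+|x|))^n\|q\|_{E_0}$, $q\in\Pi_n$, shows that non-zero elements of $V$ attain their maximal modulus only in a fixed ball. Applied to the Lagrange basis, this places all Fekete points in that ball. By \citet[Theorem A]{BBW}, which allows continuous weights, their empirical measures converge to $\nu:=\mu_{E,Q}$.

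Let $g=p/(1+|x|^2)^k$, $\deg p\le2k$, be continuous and positive on $\Omega$. For $u=1/g$ we have $r\le N_n-N_{n-2k}$ in Lemma~\ref{volume}. If $m^{(n)}$ is represented by a measure $\mu$ with $\mu(g)\le s$, then $m^{(n)}\in sK_u$. This has probability at most $\exp[N(\log s-\nu(\log g))+o(N)]$.

By the Stone--Weierstrass theorem, countably many such $g$ are dense among the positive continuous functions on $\Omega$. By the Borel--Cantelli lemma, almost surely every limit point $\mu$ on $\Omega$ of representing measures satisfies
\[
\mu(1)\le1,\qquad\mu(g)\ge\exp\nu(\log g)\quad\text{for all continuous }g>0 .
\]
Taking $g=1$, and then $g=1+tf$ with $t\to0$ from both sides, gives $\mu=\nu$.
\end{proof}

For the fluctuations we need a representation of the uniform distribution. On the interval and the circle, representations with Dirichlet weights are known from matrix models, see \cite{KN} and \cite{GR}. Let $\mathcal C_n\subset\Pi_n^*$ be the cone generated by $\M_n(E)$.

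\begin{lemma}\label{nodes}
There is a random vector $Y=(Y_1,\dots,Y_N)\in E^N$ with the following properties.
\begin{enumerate}
\item Let $\gamma_1,\dots,\gamma_N$ be i.i.d.\ standard exponential and independent of $Y$. Then $X:=\sum_i\gamma_ie_{Y_i}$ has density proportional to $e^{-v(1)}$, $v\in\mathcal C_n$. Hence $X/X(1)$ is uniform on $\M_n(E)$.
\item For every continuous $u>0$ we have $\EE\prod_iu(Y_i)\le\vol K_u/\vol K_1$.
\item Put $D(f):=\sum_if(Y_i)-N\nu_n(f)$. If $f=f_1/f_2$ with $f_1,f_2\in\Pi_k$, $f_2>0$ and $|f|\le1$ on $E$, then
\[
\EE\exp(|D(f)|/2)\le\exp(CN\eps_n),
\]
where $C$ depends only on $E$ and $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\subset E$ be a finite set whose evaluations span $\Pi_n^*$. Triangulate $\conv\{e_x:x\in F\}$ with vertices among the $e_x$. Choose one simplex with probability proportional to the absolute determinant of its vertices $e_{Y_1},\dots,e_{Y_N}$. The cones over the simplices tile the cone generated by $F$. Given $Y$, the vector $X$ has density $e^{-v(1)}/|\det(e_{Y_i})_i|$ on the chosen cone. So (1) holds with $F$ in place of $E$.

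The simplices $\conv\{0,u(Y_1)e_{Y_1},\dots,u(Y_N)e_{Y_N}\}$ belonging to the different values of $Y$ have disjoint interiors and lie in $K_u$. Summing their volumes gives (2) with the denominator $\vol\conv(\{0\}\cup\{e_x:x\in F\})$. Now let $F$ increase to a dense subset of $E$. Any weak limit point of the laws of $Y$ satisfies (1) and (2).

For (3), let $u_t:=|1+e^{it}f/2|^2=1+f\cos t+f^2/4$. This is a quotient of positive elements of $\Pi_{2k}$ with values in $[1/4,9/4]$. By (2) and \eqref{ratio}, applied to $u_t$ and $1/u_t$, we have $\EE\exp|D(\log u_t)|\le\exp(CN\eps_n)$. The power series of the logarithm gives
\[
f=\frac1\pi\int_0^{2\pi}\log u_t\,\cos t\,dt,\qquad\text{so that}\qquad
\frac{|D(f)|}2\le\frac1{2\pi}\int_0^{2\pi}|D(\log u_t)|\,dt .
\]
Jensen's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all} and of Theorem~\ref{CLT}(1)]
Put $f_n:=f-\nu_n(f)$. By Lemma~\ref{nodes}(1), $m^{(n)}(f)-\nu_n(f)$ has the law of
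\[
\frac{\sum_i(\gamma_i-1)f_n(Y_i)+D(f)}{\sum_i\gamma_i}.
\]
Use Lemma~\ref{nodes}(3) and, conditionally on $Y$, Bernstein's inequality. Outside an event of probability $O(n^{-2})$, the denominator exceeds $N/2$, the sum in the numerator is $O(\sqrt{N\log n})$, and $D(f)=O(N\eps_n)$. The Borel--Cantelli lemma gives Theorem~\ref{all}.

If $d_E=1$, then $N\eps_n=O(\log n)$, so $D(f)/\sqrt N\to0$ in probability. Lemma~\ref{nodes}(3) for $f$ and $f^2$ also gives $N^{-1}\sum_if_n(Y_i)^2\to\nu(f^2)-\nu(f)^2$ in probability. As the $f_n$ are uniformly bounded, Lyapunov's theorem applies conditionally on $Y$. Together with $\sum_i\gamma_i/N\to1$ this proves Theorem~\ref{CLT}(1).
\end{proof}

Now assume (R) and write $S=S_{m^*}$. For $\lambda\in\{\mu_E,\nu_n\}$, the function $p\mapsto\lambda(\log p)$ on the positive elements of $\Pi_k$ has gradient $G_\lambda(p):=\lambda(\,\cdot\,/p)\in\Pi_k^*$ and Hessian $(f,g)\mapsto-\lambda(fg/p^2)$. Let $B$ be a closed ball about $S$ consisting of positive polynomials. By \eqref{Fekete}, $G_{\nu_n}\to G_{\mu_E}$ in $C^1(B)$, and the Hessians are uniformly negative definite on $B$. By Lemma~\ref{dual}, $G_{\mu_E}(S)=m^*$. Hence there is a closed ball $U\subset\Pi_k^*$ about $m^*$ on which the inverses $G_{\nu_n}^{-1}$ exist, take values in a fixed compact subset of $\Int B$, and converge in $C^1$. Since $\nabla I_{k,n}=-G_{\nu_n}^{-1}$, we obtain $I_{k,n}\to I_k$ in $C^2(U)$, as claimed in Section~\ref{sec3}. The next lemma is a saddle point approximation.

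\begin{lemma}\label{density}
Under the uniform distribution, the density of $m^{(n)}|_k$ on $U\cap\M_k(E)$ is proportional to $\exp(-NJ_n+R_n)$, where uniformly on $U$
\[
\nabla J_n=\nabla I_{k,n}+O(\eps_n),\qquad R_n=O\big(\log(2+N\eps_n^2)\big).
\]
If $d=1$, then $R_n$ converges uniformly to a continuous function.
\end{lemma}

\begin{proof}
For $p\in B$ let $\Lambda_n(p):=\log\int_{\mathcal C_n}e^{-v(p)}dv$, and let $X^p$ have density $e^{-v(p)-\Lambda_n(p)}$ on $\mathcal C_n$. Tilting the representation in Lemma~\ref{nodes} shows that
\[
X^p\overset{d}{=}\sum_i\gamma_ie_{Y_i}/p(Y_i).
\]
Here the $\gamma_i$ are as before, while the law of $Y$ is reweighted by $e^{-D(\log p)}/\EE e^{-D(\log p)}$. We mark this law by an index $p$. By Lemma~\ref{nodes}(2) and \eqref{ratio}, both $\EE e^{-2D(\log p)}$ and $1/\EE e^{-D(\log p)}\le\EE e^{D(\log p)}$ are at most $\exp(CN\eps_n)$. For $f$ as in Lemma~\ref{nodes}(3), the Cauchy--Schwarz inequality thus gives $\EE_p\exp(|D(f)|/4)\le\exp(CN\eps_n)$, and hence $\EE_pD(f)^2\le C(N\eps_n)^2$. Uniformly for $p\in B$ and $f\in\Pi_k$ with $\|f\|_E=1$, we obtain
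\begin{align}
\EE X^p(f)&=N\nu_n(f/p)+O(N\eps_n),\label{mean}\\
\Var X^p(f)&=N\nu_n(f^2/p^2)+O(N\eps_n)+\Var_pD(f/p)\in\big[cN,\,CN(1+N\eps_n^2)\big].\label{var}
\end{align}

For $v\in U$ let $J_n(v)$ be the maximum over $B$ of the strictly concave function $p\mapsto-v(p)-\Lambda_n(p)/N$. By \eqref{mean}, its gradient is $G_{\nu_n}(p)-v+O(\eps_n)$. On the sphere of radius $C\eps_n$ about $G_{\nu_n}^{-1}(v)$ this gradient points inwards, if $C$ is large. So the maximizer $p_n(v)$ lies inside this sphere, and
\[
\nabla J_n(v)=-p_n(v)=\nabla I_{k,n}(v)+O(\eps_n),\qquad\EE X^{p_n(v)}|_k=Nv .
\]

Let $\rho_n(v)$ be the volume of the fibre of $\mathcal C_n$ over $v\in\Pi_k^*$. As $\rho_n$ is homogeneous, the density of $m^{(n)}|_k$ at $m$ is proportional to $\rho_n(Nm)$. The vector $X^p|_k$ has density $\varphi_p(v)=\rho_n(v)e^{-v(p)-\Lambda_n(p)}$, which is log-concave by Pr\'ekopa's theorem. Therefore
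\[
\rho_n(Nv)=N^{-N_k/2}e^{-NJ_n(v)+R_n(v)},\qquad R_n(v):=\log\big(N^{N_k/2}\varphi_{p_n(v)}(Nv)\big).
\]
The value of a log-concave density at its mean equals $(\det\operatorname{Cov})^{-1/2}$ up to factors bounded in terms of the dimension \citep[Theorem 5.14]{LV}. So \eqref{var} gives the bound on $R_n$.

Let $d=1$ and $v_n\to v$ in $U$. Then $p_n(v_n)\to p:=G_{\mu_E}^{-1}(v)$. As in the previous proof, $(X^{p_n(v_n)}|_k-Nv_n)/\sqrt N$ converges in law to the centred normal distribution with covariance $(f,g)\mapsto\mu_E(fg/p^2)$. Log-concave densities which converge in law to a continuous density converge uniformly \citep[Proposition 2]{CS}. Hence $R_n(v_n)$ tends to a limit which depends continuously on $v$. As $U$ is compact, the convergence is uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CLT}(2) and of Theorem~\ref{MDP}]
Let $\theta>0$ be small. By Lemma~\ref{density} and Taylor's theorem there is $\tau>0$ with the following property. For $|z|\le\tau$, the density of $m^{(n)}|_k-m_n^*$ is proportional to $\exp[-N\Psi_n(z)+(R_n+H)(m_n^*+z)]$, where $\Psi_n(z):=(J_n+H)(m_n^*+z)-(J_n+H)(m_n^*)$ satisfies
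\begin{equation}\label{Taylor}
\big|\Psi_n(z)-\tfrac12z^t\Sigma_k^{-1}z\big|\le\theta|z|^2+C\eps_n|z| .
\end{equation}
By Theorem~\ref{LDP}, the region $|z|>\tau$ has probability at most $e^{-cN}$ and can be neglected in both theorems.

Let $d=1$ and $z=y/\sqrt N$. Since $\sqrt N\eps_n\to0$ and $\theta$ is arbitrary, $N\Psi_n(z)\to\frac12y^t\Sigma_k^{-1}y$. Moreover $N\Psi_n(z)\ge c|y|^2-|y|$, and $(R_n+H)(m_n^*+z)$ is bounded and tends to a constant. Dominated convergence gives the central limit theorem.

For general $d$ put $z=y/a_n$ and $b_n:=N/a_n^2$. We have $b_n\to\infty$ and $a_n\eps_n\to0$. Thus $N\eps_n^2=o(b_n)$ and $R_n=o(b_n)$. By \eqref{Taylor}, the density of $y$ on $|y|\le\tau a_n$ is proportional to
\[
\exp\big[-b_n\big(\tfrac12y^t\Sigma_k^{-1}y+\Delta_n(y)\big)\big],\qquad|\Delta_n(y)|\le2\theta|y|^2+o(1),
\]
with $o(1)$ uniform in $y$. Comparing with the Gaussian densities of inverse covariance $b_n(\Sigma_k^{-1}\pm4\theta\,\mathrm{Id})$ and letting $\theta\to0$ proves Theorem~\ref{MDP}.

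It remains to estimate $m_n^*-m^*$ for $d=1$. Let $F(z):=\prod_i(z-\xi_i)$ and let $T$ be the monic polynomial of degree $N=n+1$ with least norm on $E$. Interpolating $T-F\in\Pi_n$ at the Fekete points gives $\|F\|_E\le(N+1)\|T\|_E$. By the Bernstein--Walsh inequality, the function
\[
h(z):=\log\frac{\|F\|_E}{(\capa E)^N}+N\int\log|z-x|\,d(\mu_E-\nu_n)(x)
\]
is non-negative on the domain $\overline\C\setminus E$. It is harmonic there, and $h(\infty)\le\log((N+1)\mathcal W_N)$. By Harnack's inequality, its gradient is $O(h(\infty))$ on compact subsets of $\C\setminus E$, and so is the Stieltjes transform of $N(\mu_E-\nu_n)$. Cauchy's formula gives $N(\mu_E-\nu_n)(g)=O(h(\infty))$ for every $g$ holomorphic near $E$. We apply this to $g=f/S$, $f\in\Pi_k$, and obtain
\[
|m_n^*-m^*|\le C|\nabla I_{k,n}(m^*)-\nabla I_k(m^*)|\le C|G_{\nu_n}(S)-G_{\mu_E}(S)|\le\frac{C\log((N+1)\mathcal W_N)}{N}.
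\]
This is $o(n^{-1/2})$ if $\log\mathcal W_n=o(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The idea is to create two small clusters, mirror images of each other, between which a mass of order about $1/n$ can be moved freely. Write $\bar x:=(-x_1,x_2,\dots,x_d)$, and $\bar A$ for the mirror image of a set $A$. Let $\Pi_n^e$ be the space of polynomials on $\R^d$ of degree at most $n$ which are even in $x_1$. The odd ones form the space $x_1\Pi^e_{n-1}$.

We construct compact sets $E_j=E_j^+\cup\bar E_j^+$ with $E_j^+\subset[1,4]^d$, starting from $E_0^+=[2,3]^d$ and $\tau_0=1/4$. Given $E_j$ and $\tau_j$, we will find for all large $n$ a symmetric set $E'$ with non-empty interior, within Hausdorff distance $\tau_j$ of $E_j$. In case (2) it satisfies \eqref{spread}, and in case (1) it satisfies
\begin{equation}\label{char}
\min_{0\le t\le5\sqrt N}\big|\EE\exp(it\,m^{(n)}(x_1))\big|<\frac1{j+1}.
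\end{equation}
We fix such an $n=n_{j+1}>n_j$ and put $E_{j+1}:=E'$. Uniform distributions on converging convex bodies converge in total variation. So there is $\tau_{j+1}\le\tau_j/2$ such that the inequality persists, for this $n$, for all compact sets within distance $2\tau_{j+1}$ of $E_{j+1}$, and such that their moment spaces have full dimension. The Hausdorff limit $E$ of the $E_j$ then has $d_E=d$ and satisfies the inequalities for all $n_j$. Note that \eqref{char} rules out normal and constant limits, since their characteristic functions have no zeros.

\medskip
\emph{Case (1).} For large $n$, extend a finite $\tau_j/2$-dense subset of $E_j^+$ to a set $Z$ which lies within $\tau_j/2$ of $E_j^+$ and is unisolvent for $\Pi^e_{n-1}$. Then $Z\cup\bar Z$ is unisolvent for $\Pi_{n-1}^e\oplus x_1\Pi^e_{n-1}$, with Lagrange basis $(\ell_z)$, say. A complement of this space among all polynomials of degree at most $n$ is
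\[
\mathcal I:=\{q\in\Pi_n^e:q=0\text{ on }Z\},\qquad r:=\dim\mathcal I=\lfloor n/2\rfloor+1 .
\]
Let $A$ be a small closed ball about some $a\in Z$ and put $E':=Z\cup\bar Z\cup A\cup\bar A$. Let $q_1,\dots,q_r$ be the Lagrange basis for Fekete points of $\mathcal I$ on $A$. The convex hull of $\{(q_i(x))_i:x\in A\}$ contains $0$ and the unit vectors and lies in $[-1,1]^r$. As $A$ shrinks to $a$, it converges along a subsequence to a convex body $K$. In the coordinates $w_z=m(\ell_z)$ and $\zeta_i=m(q_i)$, the moment space $\M_n(E')$ then converges to
\[
\Big\{(w,\zeta):w_z\ge0,\ \sum_zw_z=1,\ \zeta\in(w_a+w_{\bar a})K\Big\}.
\]
In the limit, $w$ has density proportional to $s^r$ on the simplex, where $s:=w_a+w_{\bar a}$. So $s$ is Beta$(r+2,N-r-2)$ distributed. Given $s$ and all other $w_z$, the difference $w_a-w_{\bar a}$ is uniform on $[-s,s]$. As $m(x_1)=\sum_zz_1w_z$, the modulus of its characteristic function at $t$ is at most $\EE|\sin(ta_1s)/(ta_1s)|$. Take $t=\pi N/(a_1r)$, which is at most $5\sqrt N$ for large $n$. Since $Ns/r\to1$ in probability, the bound tends to $0$. Thus \eqref{char} holds if first $n$ is large and then $A$ is suitably small.

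\medskip
\emph{Case (2).} Fix $0<\theta<\eta/(4d)$ and define the scales
\[
\rho:=n^{-4\theta},\qquad h:=n^{\theta-1},\qquad\epsilon:=N^{-9},\qquad\lambda:=\exp(-n^{1-3\theta/2}),
\]
each of smaller order than the one before. Let $\Omega$ be a finite union of closed axis-parallel cubes which contains a neighbourhood of $E_j^+$ and lies within $\tau_j/2$ of $E_j^+$. Constants may depend on $\Omega$. For polynomials $q$ of degree at most $n$, the Bernstein--Walsh inequality for cubes gives
\begin{equation}\label{BW}
|q(z)|\le\|q\|_\Omega\exp\big(Cn\operatorname{dist}(z,\Omega)^{1/2}\big),\qquad z\in\C^d .
\end{equation}
By Cauchy's estimate, $|\nabla q|\le Cn^2\|q\|_\Omega$ within distance $n^{-2}$ of $\Omega$.

\emph{Step 1: an interpolation set containing a grid.} Let $\Gamma:=\Omega\cap h\mathbb Z^d$. For $z\in\Gamma$ put $t_z(x):=c_0((x_1^2-z_1^2)^2+\sum_{i\ge2}(x_i-z_i)^2)$, with $c_0$ so small that $t_z\le1$ on $[1,4]^d$. Let $T_l$ be the Chebyshev polynomial of degree $l=\lfloor(n-1)/4\rfloor$. Then
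\[
T_l(1+2c_0h^2-2t_z)/T_l(1+2c_0h^2)\in\Pi_{n-1}^e
\]
equals $1$ at $z$. Its modulus is at most $1$ on $\Omega$ and at most $2\exp(-cn^\theta)$ on $\Gamma\setminus\{z\}$. By diagonal dominance, all data of modulus at most $1$ on $\Gamma$ can be interpolated in $\Pi^e_{n-1}$ with norm at most $2N$ on $\Omega$. Let $Z$ consist of $\Gamma$ and of Fekete points on $\Omega$ of the space $\{q\in\Pi_{n-1}^e:q=0\text{ on }\Gamma\}$. Then $|Z|=\dim\Pi^e_{n-1}$. Subtracting an interpolant on $\Gamma$ shows that
\begin{equation}\label{norming}
\|q\|_\Omega\le(2N+N(1+2N))\|q\|_Z\le5N^2\|q\|_Z,\qquad q\in\Pi^e_{n-1}.
\end{equation}
Applied to the Lagrange basis of $Z$, this and the gradient bound show that the points of $Z$ are at least $c/(nN)^2$ apart.

\emph{Step 2: the cluster.} The space $\{q\in\Pi_n^e:q=0\text{ on }Z\}$ has dimension $\dim\Pi_n^e-\dim\Pi_{n-1}^e\ge cn^{d-1}$. Take Fekete points of it on $\Omega$, and cover $\Omega$ by $C\rho^{-d}$ balls of radius $\rho$ centred in $\Gamma$. One ball, with centre $a$, contains
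\[
r\ge cn^{d-1-4d\theta}
\]
of these points. Let $\mathcal I$ be the span of their $r$ Lagrange polynomials, and let $A$ be the closed ball of radius $\epsilon$ about $a$. We claim that
\begin{equation}\label{visible}
\|q\|_A\ge\exp(-Cn^{1-2\theta}\log n)\,\|q\|_\Omega,\qquad q\in\mathcal I.
\end{equation}
Let $\|q\|_\Omega=1$. There are a unit vector $\omega$ and $t\in[0,\rho]$ with $|q(a+t\omega)|\ge1/N$. Consider $q(a+\frac\epsilon2(\zeta+\zeta^{-1})\omega)$ on the annulus $1\le|\zeta|\le R:=4\rho/\epsilon$. Its modulus is at most $\|q\|_A$ on the inner circle and, by \eqref{BW}, at most $\exp(Cn^{1-2\theta})$ on the outer one. It is at least $1/N$ at a point with $|\zeta|\le R/2$. The three circles theorem gives $1/N\le\|q\|_A^\beta\exp(Cn^{1-2\theta})$ with $\beta\ge\log2/\log R\ge c/\log n$. This proves \eqref{visible}.

Let $E'$ be the union of $A$, the cubes $z+[-\lambda,\lambda]^d$ for $z\in Z$, and their mirror images. It is within distance $\tau_j$ of $E_j$, and $A\cup\bar A$ is open and closed in $E'$. Combining the gradient bound with \eqref{visible} and with \eqref{norming}, respectively, we get
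\begin{align}
|q(x)|&\le N^{-5}\|q\|_A&&\text{for }q\in\mathcal I,\ x\in E'\setminus(A\cup\bar A),\label{even}\\
|q(x)-q(a)|&\le N^{-5}\|q\|_{E'}&&\text{for }q\in x_1\Pi^e_{n-1},\ x\in A.\label{odd}
\end{align}

\emph{Step 3: the clusters carry mass.} Apply Lemma~\ref{nodes} to $E'$ and let $T$ be the number of nodes $Y_i$ in $A\cup\bar A$. Let $u=1$ on $A\cup\bar A$ and $u=L:=N^5$ elsewhere on $E'$. Take Fekete points $g_1,\dots,g_r$ of $\mathcal I$ on $A$, with Lagrange basis $q_1,\dots,q_r$. Describe $v\in\Pi_n^*$ by its restriction to $\{q\in\Pi_n:q(g_i)=0\text{ for all }i\}$ and by the vector $(v(q_i))_i$. Let $P$ be the projection of $K_1$ to the first component.

By \eqref{even}, $K_u\subset LP\times[-1,1]^r$. On the other hand, the fibre of $K_1$ over $0$ contains the standard $r$-simplex. The convexity argument in Lemma~\ref{volume} thus gives $\vol K_1\ge e^{-1}(N+1)^{-r}\vol P/r!$. By Lemma~\ref{nodes}(2),
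\[
\EE L^{N-T}\le L^{N-r}(12N^2)^r,\qquad\text{so}\qquad\PP(T\le r/2)\le(12N^{-1/2})^r\to0 .
\]
Put $s:=r/(4N)$. Since $r\to\infty$, the law of large numbers for the $\gamma_i$ shows the following. With probability tending to one, a uniform point of $M:=\M_n(E')$ has a representing measure with mass at least $s$ on $A\cup\bar A$.

\emph{Step 4: long chords.} Let $m$ be such a point and let $w:=e_a-e_{\bar a}$. One of the clusters, say $\bar A$, has mass at least $s/2$. Reflecting a part of mass $t\in[0,s/2]$ into $A$ gives a point $m+tw+v\in M$. Here $v$ vanishes on even polynomials, and $|v(q)|\le2N^{-5}\|q\|_{E'}$ for all $q\in\Pi_n$ by \eqref{odd}. By the Hahn--Banach theorem, $v$ is given by a signed measure of total mass $0$ and variation at most $2N^{-5}$. Hence
\[
m+tw\in M^+:=M+N^{-5}(M-M),\qquad0\le t\le s/2 .
\]
If the mass is on $A$ instead, the same holds with $-w$. By Minkowski's theorem on the centroid, $-M$ lies in a translate of $(N-1)M$. So $M^+$ lies in a translate of $(1+N^{-4})M$, and $\vol M^+/\vol M\to1$. We may therefore draw $m$ uniformly from $M^+$. Given the chord of $M^+$ through $m$ in direction $w$, the variable $m(x_1)$ is uniform on an interval. As $w(x_1)=2a_1\ge2$, this interval has length at least $s$ with probability tending to one. Thus
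\[
\sup_b\PP\big(|m^{(n)}(x_1)-b|\le s/8\big)\le\tfrac14+o(1).
\]
Since $s\ge cn^{-1-4d\theta}$, the set $E'$ satisfies \eqref{spread} for large $n$.

\emph{Step 5: the limit is non-pluripolar.} Along with $E_j$ we construct probability measures $\sigma_j$ on $\R$, each with a bounded density, such that $\sigma_j^{\otimes d}$ is carried by $E_j^+$. Let $\sigma_0$ be uniform on $[2,3]$. To get $\sigma_{j+1}$, spread the $\sigma_j$-mass of each cell $[ih-h/2,ih+h/2)$, $i\in\mathbb Z$, uniformly over $[ih-\lambda,ih+\lambda]$. All $d$-tuples of centres of charged cells belong to $\Gamma$, so $\sigma_{j+1}^{\otimes d}$ is carried by $E'$.

Consider the logarithmic energy $\mathcal E(\sigma):=-\iint\log|x-y|\,d\sigma(x)d\sigma(y)$ of $\sigma_{j+1}$ as $n\to\infty$. The contribution of pairs from different cells tends to $\mathcal E(\sigma_j)$ by dominated convergence. Pairs from the same cell contribute $O(h\log(1/\lambda))=O(n^{-\theta/2})$. So we can choose $n_{j+1}$ such that also $\mathcal E(\sigma_{j+1})\le\mathcal E(\sigma_j)+2^{-j}$. By lower semicontinuity, a weak limit point $\sigma$ of $(\sigma_j)$ has finite energy, and so $\operatorname{supp}\sigma$ has positive capacity. Finally $E\supset(\operatorname{supp}\sigma)^d$, and a product of compact sets of positive capacity is non-pluripolar \citep[Chapter 5]{Klimek}.
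\end{proof}

\end{document}
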